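\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{defA}{Definition A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bU}{\mathbf U}
\newcommand{\bO}{\mathbf O}
\newcommand{\bG}{\mathbf G}
\newcommand{\bK}{\mathbf K}
\newcommand{\bW}{\mathbf W}
\newcommand{\bS}{\mathbf S}
\newcommand{\bL}{\mathbf L}
\newcommand{\bA}{\mathbf A}
\newcommand{\calV}{\mathcal V}
\newcommand{\calC}{\mathcal C}
\newcommand{\calU}{\mathcal U}
\newcommand{\st}{{\bigstar}}
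\newcommand{\edge}{{\updownarrow}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Env}{\operatorname{Env}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\uc}{\underline c}
\newcommand{\ud}{\underline d}
\DeclareMathOperator*{\colim}{colim}

\title{Modular infinity operads are infinity properads with duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that modular $\infty$-operads are the same thing as $\infty$-properads in which every color has a dual. Cyclic $\infty$-operads are related to $\infty$-dioperads in the same way, and both results hold with enrichment in any symmetric monoidal $\infty$-category. We also compute the effect of freely adding duals to an $\infty$-properad.
\end{abstract}

\subjclass[2020]{18M85, 18N70, 18N60, 55P48, 57R56}
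\keywords{Infinity properads, dioperads, modular operads, cyclic operads, duality, cobordism hypothesis}

\maketitle

Operations with several inputs and outputs are composed along graphs, and each choice of allowed graphs gives a different algebraic structure. Directed trees give dioperads, connected directed graphs without directed cycles give properads \cite{vallette}, and arbitrary connected directed graphs give wheeled properads \cite{mms}. Undirected trees and undirected connected graphs give cyclic and modular operads \cite{gk}, which govern algebras with an inner product and the gluing of surfaces.

The model structures of Hackney, Robertson, and Yau on simplicial properads and dioperads \cite{hry} belong to a program, begun in \cite{hrybook}, of understanding these structures up to coherent homotopy. Each of them now has a coherent form, as a Segal presheaf on a category of graphs \cite{hrybook,hrymod,patterns}, and an enriched form as well \cite{ch,enriched}. The directed theory is the more developed. Chu and Hackney \cite{ch} prove completion and rectification theorems for it. Barkan and Steinebrunner \cite{bs} identify $\infty$-properads with a class of symmetric monoidal $\infty$-categories that includes the bordism categories. We prove that the undirected theory is contained in the directed one.

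A modular $\infty$-operad has an underlying $\infty$-properad: declare each leg of an operation to be an input or an output, and compose only along acyclic graphs. This appears to discard the involution on colors, the symmetries exchanging inputs with outputs, the self-gluings, and all coherences among them. In fact these can be recovered from the following property. We write $P(\uc;\ud)$ for the operations with inputs $\uc$ and outputs $\ud$.

\begin{defA}
A color $c$ of an $\infty$-properad or $\infty$-dioperad $P$ is \emph{dualizable} if there are a color $c'$ and operations
\[
\mathrm{ev}\in P(c,c';\varnothing),\qquad \mathrm{coev}\in P(\varnothing;c',c)
\]
whose composite along $c'$ is homotopic to $\id_c$ and whose composite along $c$ is homotopic to $\id_{c'}$. In the enriched setting, an operation means a map out of the monoidal unit. We say that $P$ \emph{has duals} if every color is dualizable.
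\end{defA}

This condition involves no coherence. It can be checked on path components.

\begin{mainthm}
Let $\calV$ be a symmetric monoidal $\infty$-category. The forgetful functors
\begin{align*}
\{\calV\text{-enriched modular $\infty$-operads}\}&\longrightarrow\{\calV\text{-enriched $\infty$-properads}\},\\
\{\calV\text{-enriched cyclic $\infty$-operads}\}&\longrightarrow\{\calV\text{-enriched $\infty$-dioperads}\}
\end{align*}
are fully faithful, and their essential images consist of the objects with duals. Each has a right adjoint, which passes to the full subobject on the dualizable colors. The same holds without enrichment.
\end{mainthm}

One consequence is that an $\infty$-properad with duals has a unique wheeled structure. Another is the following computation, which may be read as a one-dimensional cobordism hypothesis with singularities, where the singularities may satisfy arbitrary relations.

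\begin{thmB}
Every unenriched $\infty$-properad $P$ has an initial map $P\to P^\rig$ to an $\infty$-properad with duals. Each color of $P^\rig$ is isomorphic or dual to a color of $P$, and for lists $\uc,\ud$ of colors of $P$ we have
\[
P^\rig(\uc;\ud)\simeq\colim_H P[H]_{\uc;\ud}.
\]
Here $H$ ranges over connected directed graphs with the given legs, directed cycles being allowed. The space $P[H]_{\uc;\ud}$ consists of decorations of $H$ by $P$ with legs colored by $\uc$ and $\ud$, and the maps in the diagram compose along acyclic subgraphs and insert identities.
\end{thmB}

The unenriched statement of the Main Theorem for properads was proposed by Barkan and Steinebrunner in the outlook of \cite{bs}, along with its connection to the cobordism hypothesis. They have announced work on modular $\infty$-operads, cited as in preparation in \cite{bsz}; to our knowledge no proof has appeared. In ordinary category theory the underlying idea is familiar from compact closed categories \cite{kl,jsv} and polycategories with duals \cite{shulman}. Hackney \cite{hackney} compares directed and undirected graphs for set-valued presheaves, and asks there about the $\infty$-categorical and enriched settings. The cobordism hypothesis in dimension one is due to Lurie \cite{lurie} and Harpaz \cite{harpaz}, and the version with singularities is sketched in \cite[\S4.3]{lurie}. To\"en and Vezzosi \cite{tv} use the cobordism hypothesis to make the trace of an automorphism invariant under rotation of the circle.

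Our proof does not use the cobordism hypothesis. We instead compute the right Kan extension from acyclic directed graphs to undirected graphs. Any graph can be given an acyclic direction after its edges are subdivided, and the key point, Proposition~\ref{cofinal}, is that this choice is contractible, even relative to a given map from an acyclic graph. The reason is that a zigzag inserted into an edge blocks every directed path along it. Zigzags play a similar role in the work of Riehl and Verity on coherent adjunctions \cite{rv}.

Section~\ref{sec graphs} recalls the graph categories and their Segal presheaves. Section~\ref{sec subdivisions} is purely combinatorial and proves the contractibility statement. In section~\ref{sec duals} we show that a properad with duals is insensitive to the choice of subdivision. The two are combined in section~\ref{sec adjunction} to prove the Main Theorem. Section~\ref{sec applications} contains the applications, including Theorem~B.

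\section{Graphs, graphical maps, Segal presheaves}\label{sec graphs}

We use the graphs of Joyal and Kock \cite{jk} and the graph categories of \cite{hrymod,hackney}. Nothing in this section is new.

A \emph{graph} $\Gamma$ has a finite set of \emph{arcs} with a fixed-point-free involution $a\mapsto a^\dagger$, a finite set $V(\Gamma)$ of vertices, and a function $t\colon D(\Gamma)\to V(\Gamma)$ defined on a subset of the arcs, the \emph{darts}. The set $E(\Gamma)$ of \emph{edges} is the set of orbits of the involution. An arc is thus an edge with a direction of travel, and a dart $d$ runs into the vertex $t(d)$. An edge is \emph{internal} if both of its arcs are darts, and is a \emph{leg} otherwise. All graphs are nonempty and connected. We write $\edge$ for the graph with no vertices. A \emph{star} is a graph with one vertex and no internal edges, and $\st_v$ is the star of a vertex $v$.

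A \emph{piece} of $\Gamma$ is either an edge, or a pair $(N,F)$ consisting of a nonempty set $N$ of vertices and a set $F$ of internal edges which have their ends in $N$ and connect it. We regard $(N,F)$ as a graph with vertices $N$ and internal edges $F$; the remaining darts at $N$ give its legs. Write $\partial(N,F)$ for this set of remaining darts. If the piece is an edge, let $\partial$ be the set of its two arcs. Pieces are the isomorphism classes of embeddings of \cite{hrymod}.

\begin{definition}[{\cite[1.31]{hrymod}}]
A \emph{graphical map} $\varphi\colon\Gamma'\to\Gamma$ consists of an involutive map $\varphi_0$ on arcs and a piece $\varphi_1(v)$ of $\Gamma$ for each vertex $v$ of $\Gamma'$, such that
\begin{enumerate}[label=(G\arabic*),ref=G\arabic*]
\item\label{G1} the pieces $\varphi_1(v)$ have pairwise disjoint sets of vertices;
\item\label{G2} $\varphi_0$ restricts to a bijection $t^{-1}(v)\to\partial\varphi_1(v)$ for each $v$; and
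\item\label{G3} if $\Gamma'$ has no legs, then some $\varphi_1(v)$ is not an edge.
\end{enumerate}
The vertex $v$ is \emph{collapsed} if $\varphi_1(v)$ is an edge.
\end{definition}

Graphs and graphical maps form a category $\bU$. Substituting the $\varphi_1(v)$ into the vertices of $\Gamma'$ produces a piece of $\Gamma$, the \emph{image} of $\varphi$. A map is \emph{active} if its image is all of $\Gamma$, and \emph{inert} if it is isomorphic to the inclusion of a piece. These two classes form an orthogonal factorization system \cite[2.15]{hrymod}. In a composite, $(\psi\varphi)_1(v)$ is the image of the restriction of $\psi$ to $\varphi_1(v)$.

A \emph{direction} on a graph is a choice of one arc from each edge. Directed graphs and direction-preserving maps form the category $\bO$. A directed graph is \emph{acyclic} if it has no directed cycles, loops included. A piece of an acyclic graph is \emph{convex} if it is an edge, or if contracting it to one vertex gives an acyclic graph. The properadic graphical category $\bG$ of \cite{hrybook,ch} is the subcategory of $\bO$ consisting of the acyclic graphs and the maps with convex image \cite[Appendix B]{hackney}. We have forgetful functors
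\[
g\colon\bO\to\bU,\qquad f\colon\bG\to\bU.
\]
Let $\bG_0\subset\bG$ and $\bU_0\subset\bU$ be the full subcategories of simply connected graphs.

\subsection{Enrichment}
Fix a symmetric monoidal $\infty$-category $\calV$, and let $\bK$ be one of the five categories above. A \emph{labeling} of a graph is a family $y=(y_v)$ of objects of $\calV$ indexed by its vertices. Labelings pull back along graphical maps by
\[
(\varphi^*y)_v=\bigotimes_{u\in V(\varphi_1(v))}y_u,
\]
so that collapsed vertices are labeled by the unit. As in \cite{ch}, let $\bK^\calV\to\bK$ be the cartesian fibration classified by $\Gamma\mapsto\calV^{V(\Gamma)}$ with this functoriality. Note that $\bG^\calV=\bG\times_\bU\bU^\calV$. \emph{Whenever a graph comes with a map to a labeled graph, we give it the pulled-back labeling and omit this from the notation.}

\begin{definition}
Let $P$ be a presheaf of spaces on $\bK^\calV$. It is \emph{Segal} if, for every labeled graph $(\Gamma,y)$, restriction to stars and edges gives an equivalence
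\begin{equation}\label{segal}
P(\Gamma,y)\simeq\prod_{v\in V(\Gamma)}P(\st_v)\ \times_{\prod_{d\in D(\Gamma)}P(\edge)}\prod_{e\in E(\Gamma)}P(\edge).
\end{equation}
The points of $P(\edge)$ are the \emph{colors}. Restricting $P$ to directed linear graphs labeled by the unit gives its \emph{underlying Segal space}, and $P$ is \emph{complete} if this is complete in the sense of Rezk \cite{rezk}. Finally, $P$ is \emph{representable} if, for each star $\st$ with $n$ legs and each list of $n$ colors, the fiber of $P(\st,y)\to P(\edge)^n$ is representable as a functor of $y\in\calV$.
\end{definition}

The complete, representable Segal presheaves on $\bG^\calV$, $\bG_0^\calV$, $\bO^\calV$, $\bU^\calV$, $\bU_0^\calV$ are, respectively, the $\calV$-enriched \emph{$\infty$-properads, $\infty$-dioperads, wheeled $\infty$-properads, modular $\infty$-operads}, and \emph{cyclic $\infty$-operads}. Cyclic operads here may have operations with no legs; these are called augmented in \cite{hackney}. The unenriched notions are obtained by taking $\calV=*$ and omitting representability, which is equivalent to enriching in spaces \cite{ch,enriched}. The forgetful functors of the Main Theorem are given by restriction along $f$.

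Regrouping the fiber products in \eqref{segal} gives the following. If $P$ is Segal and $\varphi\colon\Gamma'\to\Gamma$ is active, then
\begin{equation}\label{gluing}
P(\Gamma,y)\simeq\prod_{v\in V(\Gamma')}P(\varphi_1(v))\ \times_{\prod_{d\in D(\Gamma')}P(\edge)}\prod_{e\in E(\Gamma')}P(\edge).
\end{equation}

\section{Acyclic subdivisions}\label{sec subdivisions}

Fix a graph $\Gamma$, and choose a \emph{reference arc} $a_e$ on each edge $e$. It leads from the \emph{start} of $e$ to the \emph{end} of $e$; either of these may be a vertex or may be loose.

Let $\varphi\colon G\to\Gamma$ be a graphical map. We travel along each edge of $G$ over $e$ by its arc over $a_e$, and write $x\prec x'$ if $x$ runs into a collapsed vertex out of which $x'$ runs. Each edge has at most one successor and one predecessor. A cycle for $\prec$ would be all of $G$, which is excluded by \eqref{G3}. Hence $\varphi^{-1}(e)$ is a disjoint union of maximal \emph{chains} $x_1\prec\dots\prec x_k$. A chain is \emph{anchored at the end} if $x_k$ runs into a vertex, and \emph{anchored at the start} if $x_1$ runs out of one. By maximality, such a vertex is not collapsed.

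\begin{lemma}\label{chains}
There are at most two chains over $e$. If there are two, then one is anchored only at the start and the other only at the end.
\end{lemma}
\begin{proof}
Suppose that $x_k$ runs into the non-collapsed vertex $v$. By \eqref{G2}, the arc $a_e$ is a dart and $t(a_e)$ lies in $\varphi_1(v)$. This determines $v$ by \eqref{G1}, and then determines $x_k$ by \eqref{G2}. So at most one chain is anchored at the end, and likewise at the start. A chain with no anchor is all of $G$, since $G$ is connected.
\end{proof}

If there are two chains, we call $e$ \emph{split} and put the chain anchored at the start first. In all cases $\varphi^{-1}(e)$ is now a linearly ordered set, possibly empty.

A \emph{word} is a finite linearly ordered set with a function to $\{+,-\}$. A map of words is a weakly order-preserving map which respects signs. We write concatenation as juxtaposition, and call a word \emph{mixed} if both signs occur in it. Let $\bW$ be the category of nonempty words, which we take to be indexed by the ordinals $[n]$.

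Let $w=(w_e)$ be a family of nonempty words, with $w_e$ indexed by $[n_e]$. Form a directed graph $S_w$ by replacing each edge $e$ of $\Gamma$ with \emph{segments} $e_0,\dots,e_{n_e}$, in order from start to end, joined by $n_e$ \emph{new} bivalent vertices. Direct $e_i$ along $a_e$ if $w_e(i)=+$, and against it otherwise. Collapsing the new vertices defines a graphical map $\sigma\colon S_w\to\Gamma$. By a \emph{stretch} we mean a sequence of consecutive segments of one edge.

\begin{lemma}\label{lifting}
Graphical maps $\psi\colon G\to S_w$ with $\sigma\psi=\varphi$ correspond bijectively, by their effect on edges, to families of order-preserving maps $\psi_e\colon\varphi^{-1}(e)\to[n_e]$.
\end{lemma}
\begin{proof}
A family of arbitrary functions $\psi_e$ is the same as an involutive lift $\psi_0$ of $\varphi_0$. Given this, there is at most one piece $\psi_1(v)$ which lies over $\varphi_1(v)$ and satisfies \eqref{G2}.

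If $v$ is collapsed by $\varphi$ and has edges $x\prec x'$, this piece must be the stretch from $\psi(x)$ to $\psi(x')$. It satisfies \eqref{G2} exactly when $\psi_e(x)\le\psi_e(x')$. If $\varphi_1(v)=(N,F)$, the piece must contain $N$ and the whole subdivision of each edge in $F$. For each $d\in\partial(N,F)$, it must also contain the new vertices met on leaving $t(d)$ along the edge of $d$, up to the segment which receives the corresponding dart of $v$. It contains nothing else.

Suppose that the $\psi_e$ preserve order on each chain. The vertices along a chain are then assigned consecutive, disjoint sets of new vertices. A chain anchored at the start, together with its anchor, uses all new vertices before the image of its last edge. Dually, a chain anchored at the end uses all those after the image of its first edge. Thus we obtain pieces satisfying \eqref{G1} and \eqref{G2} exactly when these two sets are disjoint on each split edge, which says that $\psi_e$ preserves order. Condition \eqref{G3} is inherited from $\varphi$.
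\end{proof}

If $G$ is directed, then $\varphi^{-1}(e)$ is a word $b_e$, with the sign $+$ on the edges directed along $a_e$. The direction-preserving lifts of $\varphi$ correspond to families of maps of words $b_e\to w_e$.

\begin{definition}
Let $\bS_\Gamma\subseteq\prod_{e\in E(\Gamma)}\bW$ be the full subcategory of those $w$ for which $S_w$ is acyclic.
\end{definition}

A directed path cannot traverse a mixed stretch. A directed cycle in $S_w$ therefore runs along whole edges of $\Gamma$, each carrying a constant word. It follows that membership in $\bS_\Gamma$ depends only on the set of signs occurring in each word, is preserved by inserting letters, and holds when all words are mixed.

Write $\bG_{/\Gamma}$ for the comma category $\bG\times_\bU\bU_{/\Gamma}$. By Lemma~\ref{lifting}, a morphism $w'\to w$ in $\bS_\Gamma$ gives a direction-preserving map $S_{w'}\to S_w$ over $\Gamma$. Its image omits only outer parts of the subdivided legs of $\Gamma$, so contracting the image gives a tree, and the image is convex. We thus have a functor
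\[
\bS_\Gamma\to\bG_{/\Gamma},\qquad w\mapsto(S_w,\sigma).
\]

\begin{proposition}\label{cofinal}
The category $\bS_\Gamma$ is weakly contractible, and $\bS_\Gamma\to\bG_{/\Gamma}$ is cofinal.
\end{proposition}
\begin{proof}
Let $z$ be the word $(+,-)$. The natural maps $w_e\to zw_ez\leftarrow zz$ connect the identity of $\bS_\Gamma$ to a constant functor, which proves the first claim.

For the second, by \cite[4.1.3.1]{htt} we must show that $(G,\varphi)/\bS_\Gamma$ is weakly contractible for each $(G,\varphi)\in\bG_{/\Gamma}$. Let $\bL$ be the category of families $w$ of possibly empty words equipped with maps $\psi_e\colon b_e\to w_e$. It has the initial object $b=(b_e)$. By Lemma~\ref{lifting}, our comma category is the full subcategory $\bL'\subseteq\bL$ on those objects for which the words are nonempty, $S_w$ is acyclic, and the image of $\psi\colon G\to S_w$ is convex.

We define endofunctors $\alpha$ and $\beta$ of $\bL$, one edge at a time. If $e$ is not split, put
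\[
\alpha(w)_e=w_e,\qquad\beta(w)_e=z\,w_e\,z.
\]
If $e$ is split, write $b_e=b'b''$ for the two chains, and let $m\in w_e$ be the image of the last letter of $b'$. Put
\[
\alpha(w)_e=w_e^{\le m}\,w_e^{\ge m},\qquad\beta(w)_e=w_e^{\le m}\,z\,w_e^{\ge m},
\]
with $b'$ mapped to the first factor and $b''$ to the last. These are functorial because maps under $b_e$ preserve $m$. There are natural transformations
\begin{equation}\label{zigzag}
\id\longleftarrow\alpha\longrightarrow\beta\longleftarrow\beta(b).
\end{equation}
The first identifies the two copies of $m$, the second inserts the copies of $z$, and the third is $\beta$ applied to $b\to w$. It suffices to show that $\alpha$ preserves $\bL'$ and that $\beta$ takes all of $\bL$ into $\bL'$. For then $\bL'$ is nonempty, and \eqref{zigzag} contracts its nerve.

The graph $S_{\alpha(w)}$ is obtained from $S_w$ by subdividing certain segments with a vertex having one input and one output. These vertices lie outside the image of $\psi$. This affects neither the acyclicity of the graph nor that of the graph with the image contracted. So $\alpha$ preserves $\bL'$.

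All words of $\beta(w)$ are mixed, so $S_{\beta(w)}$ is acyclic. Let $H$ be the image of $G$ in it; we may assume that $H$ is not an edge. If $e$ is an internal edge of the image of $\varphi$, then all segments of $e$ are internal to $H$. For any other $e$, the segments not internal to $H$ form the following stretches.
\begin{itemize}
\item If there is no chain over $e$, they form all of $e$.
\item If there is one chain $x_1\prec\dots\prec x_k$, they form the stretch up to $\psi(x_1)$, if it is not anchored at the start, and the stretch from $\psi(x_k)$ onward, if it is not anchored at the end.
\item If $e$ is split, they form the stretch from the image of the last edge of $b'$ to the image of the first edge of $b''$.
\end{itemize}
Each of these stretches contains a copy of $z$, and its inner vertices are bivalent and lie outside $H$. After contracting $H$, a directed cycle would have to traverse one of them entirely, which is impossible. Hence $H$ is convex.
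\end{proof}

\section{Duals and invertible vertices}\label{sec duals}

Let $P$ be a Segal presheaf on $\bG^\calV$. For $w\in\bW$, write $L_w$ for the subdivision $S_w$ of the graph $\edge$; all of its vertices are labeled by the unit. The spaces
\[
Z_n=\coprod_{w\colon[n]\to\{+,-\}}P(L_w)
\]
form a Segal space $Z=Z(P)$, whose objects are pairs $(c,\epsilon)$ of a color and a sign. The full Segal subspace on the objects of sign $+$ is the underlying Segal space of $P$, and the one on the objects of sign $-$ is its opposite. A morphism $(c,+)\to(c',-)$ is an operation in $P(c,c';\varnothing)$, and a morphism $(c',-)\to(c,+)$ is an operation in $P(\varnothing;c',c)$. Definition~A says precisely that $c$ is dualizable when $(c,+)$ is isomorphic in $Z$ to an object of sign $-$.

Reading a linear graph backwards reverses its word and changes all signs. This gives an equivalence $Z\simeq Z^\op$ exchanging the two signs. So invertibility of an operation at a bivalent vertex does not depend on the direction in which it is read. It also follows that $c$ is dualizable if and only if $(c,-)$ is isomorphic to an object of sign $+$. In particular, if one end of an invertible morphism of $Z$ has a dualizable color, so does the other.

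\begin{lemma}\label{sections}
A point of $\lim_{w\in\bW^\op}P(L_w)$ assigns a dualizable color to each word of length one, and an invertible morphism of $Z$ to each word of length two.
\end{lemma}
\begin{proof}
The category $\bW$ is the category of simplices of the nerve $J$ of the contractible groupoid on $\{+,-\}$. A point of the limit is a section of $Z\to J$. Every morphism of $J$ is invertible, and maps of Segal spaces preserve invertibility.
\end{proof}

\begin{definition}
Let $(\Gamma,y)$ be a labeled graph and $w\in\bS_\Gamma$. Write $P^\circ(S_w)\subseteq P(S_w)$ for the union of those components on which every edge has a dualizable color and every new vertex carries an invertible morphism of $Z$.
\end{definition}

A morphism of $\bS_\Gamma$ sends each new vertex to a stretch. Identities and composites of invertible morphisms are invertible, so $P^\circ$ is a presheaf on $\bS_\Gamma$. Our goal is Proposition~\ref{locally constant}, which says that it is locally constant. \emph{For the rest of this section, $P$ is complete.}

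\begin{lemma}\label{unique dual}
For any signs $\epsilon,\epsilon'$, restriction to either edge is an equivalence from $P^\circ(L_{\epsilon\epsilon'})$ to the space of dualizable colors.
\end{lemma}
\begin{proof}
By reversal it is enough to treat the first edge. Let $x=(c,\epsilon)$ with $c$ dualizable, and choose an invertible morphism $x\to x'$ with $x'$ of sign $\epsilon'$. The fiber over $c$ is the space of invertible morphisms from $x$ to objects of sign $\epsilon'$. Precomposition identifies it with the corresponding space for $x'$. The latter is contractible, because the full Segal subspace on the objects of sign $\epsilon'$ is complete.
\end{proof}

Next take a labeled star with a distinguished leg, whose reference arc points away from the vertex, and fix directions on the other legs. Let $T_w$ be the directed tree obtained by subdividing the distinguished leg according to $w\in\bW$. The inclusion of the second letter gives a map $T_{\epsilon'}\to T_{\epsilon\epsilon'}$, which induces composition of the two vertices.

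\begin{lemma}\label{absorb}
The map $P(T_{\epsilon\epsilon'})\to P(T_{\epsilon'})$ restricts to an equivalence from the subspace where the new vertex carries a point of $P^\circ(L_{\epsilon\epsilon'})$ to the subspace where the distinguished leg has a dualizable color.
\end{lemma}
\begin{proof}
The spaces $M_n=\coprod_{w\colon[n]\to\{+,-\}}P(T_w)$ form a simplicial space over $Z$. By the Segal condition, the initial vertex gives equivalences $M_n\simeq M_0\times_{Z_0}Z_n$. A morphism $h\colon x\to x'$ of $Z$ thus induces a map $h_!\colon M_x\to M_{x'}$ between fibers of $M_0\to Z_0$, compatibly with identities and composition up to homotopy. So $h_!$ is an equivalence when $h$ is invertible.

The map in question factors as
\[
P(T_{\epsilon\epsilon'})\times_{P(L_{\epsilon\epsilon'})}P^\circ(L_{\epsilon\epsilon'})\longrightarrow P(T_{\epsilon'})\times_{P(L_{\epsilon'})}P^\circ(L_{\epsilon\epsilon'})\longrightarrow P(T_{\epsilon'}).
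\]
On the fiber over $h\in P^\circ(L_{\epsilon\epsilon'})$ the first map is $h_!$, so it is an equivalence. The second is an equivalence onto the stated subspace by Lemma~\ref{unique dual}.
\end{proof}

\begin{proposition}\label{locally constant}
Every morphism $\theta\colon w'\to w$ of $\bS_\Gamma$ induces an equivalence $P^\circ(S_w)\to P^\circ(S_{w'})$.
\end{proposition}
\begin{proof}
Factor $\theta$ as a family of surjections followed by a family of injections. The middle object lies in $\bS_\Gamma$, since surjections do not change the sets of signs. Surjections of words have sections, so by two out of three it suffices to treat injections. As $\bS_\Gamma$ is closed under inserting letters, we may assume that $\theta$ omits just one segment $e_i$. Reversing $a_e$ if necessary, we may also assume that $i<n_e$. Let $u$ be the new vertex between $e_i$ and $e_{i+1}$, and let $\epsilon,\epsilon'$ be the signs of these segments.

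Suppose first that the start of $e_i$ is loose. Then $S_{w'}$ is obtained from $S_w$ by deleting $u$, and the Segal condition gives
\[
P^\circ(S_w)\simeq P^\circ(L_{\epsilon\epsilon'})\times_{P(\edge)}P^\circ(S_{w'}).
\]
The claim follows from Lemma~\ref{unique dual}.

Otherwise $e_i$ starts at a vertex $v$, which may be old or new. The map $S_{w'}\to S_w$ is then active. It sends one vertex $v'$ to the piece $(\{v,u\},\{e_i\})$ and every other vertex to a star. For the star of $v$ with distinguished leg $e_i$, this piece is $T_{\epsilon\epsilon'}$ and $\st_{v'}$ is $T_{\epsilon'}$. Comparing \eqref{gluing} with \eqref{segal}, we see that
\[
\begin{tikzcd}
P(S_w)\rar\dar & P(T_{\epsilon\epsilon'})\dar\\
P(S_{w'})\rar & P(T_{\epsilon'})
\end{tikzcd}
\]
is cartesian. By Lemma~\ref{absorb}, the left map is an equivalence from the subspace where $u$ carries a point of $P^\circ(L_{\epsilon\epsilon'})$ to the subspace where $e_{i+1}$ has a dualizable color.

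The remaining conditions defining $P^\circ$ correspond under this equivalence. Indeed, the other edges and vertices are unchanged. If $v$ is new, then $v'$ carries the composite of the morphism at $v$ with an invertible one, so it is invertible exactly when the morphism at $v$ is.
\end{proof}

\section{The adjunction between properads and modular operads}\label{sec adjunction}

Let $R$ denote right Kan extension along $\bG^\calV\to\bU^\calV$, which is right adjoint to restriction $f^*$. For a labeled graph $(\Gamma,y)$, the projection
\[
\bG^\calV\times_{\bU^\calV}(\bU^\calV)_{/(\Gamma,y)}\longrightarrow\bG_{/\Gamma}
\]
has a right adjoint, given by pulling back the labeling $y$. Right adjoints are cofinal, so together with Proposition~\ref{cofinal} we obtain
\begin{equation}\label{kan}
RP(\Gamma,y)\simeq\lim_{G\in(\bG_{/\Gamma})^\op}P(G)\simeq\lim_{w\in\bS_\Gamma^\op}P(S_w).
\end{equation}
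These limits are small, so $R$ exists even if $\calV$ is large. The projection to $P(S_w)$ is the composite of $\sigma^*\colon RP(\Gamma,y)\to RP(S_w)$ with the counit.

\begin{proposition}\label{formula}
If $P$ is a complete Segal presheaf on $\bG^\calV$ and $w\in\bS_\Gamma$, then the projection $RP(\Gamma,y)\to P(S_w)$ is an equivalence onto $P^\circ(S_w)$.
\end{proposition}
\begin{proof}
Each edge $e$ of $\Gamma$ gives a functor $\bW\to\bG_{/\Gamma}$, sending a word $w'$ to $L_{w'}\to\edge\to\Gamma$. Every segment of $e$, and the star of every new vertex on $e$, is a morphism to $S_w$ from an object in the image of this functor. By the first limit in \eqref{kan} and Lemma~\ref{sections}, the projection lands in $P^\circ(S_w)$, for every $w$.

The map
\[
\lim_{\bS_\Gamma^\op}P^\circ(S_w)\longrightarrow\lim_{\bS_\Gamma^\op}P(S_w)\simeq RP(\Gamma,y)
\]
is a limit of monomorphisms, hence a monomorphism. We have just seen that it is surjective on components, so it is an equivalence. The diagram $P^\circ$ inverts all morphisms by Proposition~\ref{locally constant}, and $\bS_\Gamma$ is weakly contractible by Proposition~\ref{cofinal}. Its limit therefore projects by an equivalence to each of its values.
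\end{proof}

Let $P^{\mathrm d}\subseteq P$ be the subpresheaf on which all edges have dualizable colors.

\begin{proposition}\label{R is modular}
If $P$ is a complete Segal presheaf on $\bG^\calV$, then the counit $f^*RP\to P$ is an equivalence onto $P^{\mathrm d}$, and $RP$ is a complete Segal presheaf on $\bU^\calV$. If $P$ is representable, so is $RP$.
\end{proposition}
\begin{proof}
An acyclic directed graph is a subdivision of its underlying graph, using words of length one. Proposition~\ref{formula} for this subdivision is the statement about the counit.

To verify the Segal condition at $(\Gamma,y)$, take $w_e=(+,-)$ for every $e$. The vertices of $S_w$ are the old vertices, all of whose edges are outgoing, and one sink for each edge of $\Gamma$. Its internal edges correspond to the darts of $\Gamma$. Write $\st_v^{\mathrm{out}}$ for $\st_v$ with all legs outgoing. The Segal condition for $P$ gives
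\begin{equation}\label{bipartite}
P^\circ(S_w)\simeq\prod_{v\in V(\Gamma)}P^\circ(\st_v^{\mathrm{out}})\ \times_{\prod_{d\in D(\Gamma)}P^\circ(\edge)}\prod_{e\in E(\Gamma)}P^\circ(L_{+-}).
\end{equation}
For a dart $d$ on $e$ with $t(d)=v$, the left square below commutes in $\bG$ and maps to the right square in $\bU$:
\[
\begin{tikzcd}
\edge\rar\dar & \st_v^{\mathrm{out}}\dar\\
L_{+-}\rar & S_w
\end{tikzcd}
\qquad\longrightarrow\qquad
\begin{tikzcd}
\edge\rar["d"]\dar[equals] & \st_v\dar\\
\edge\rar["e"'] & \Gamma.
\end{tikzcd}
\]
At each corner this map is an acyclic subdivision. We thus get a map from the pullback diagram \eqref{segal} for $RP$ to the pullback diagram \eqref{bipartite}, and it is an equivalence at each corner by Proposition~\ref{formula}. Hence $RP$ is Segal.

The underlying Segal space of $RP$ is that of $P^{\mathrm d}$. This is the full Segal subspace of a complete Segal space on a union of components of its objects, so it is complete. Finally, after a direction is chosen on a star, the fibers of $RP(\st,y)\to RP(\edge)^n$ are among the fibers of $P(\st,y)\to P(\edge)^n$, naturally in $y$. This gives representability.
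\end{proof}

\begin{proof}[Proof of the Main Theorem]
Restriction $f^*$ preserves Segal, complete, and representable presheaves. By Proposition~\ref{R is modular}, $f^*\dashv R$ restricts to an adjunction between complete Segal presheaves, and also between the representable ones. Its counit at $P$ is the inclusion of $P^{\mathrm d}$, which is an equivalence exactly when $P$ has duals.

Let $X$ be a complete Segal presheaf on $\bU^\calV$. Pulling a color of $X$ back along the maps $L_w\to\edge$ gives a point of $\lim_{\bW^\op}f^*X(L_w)$. By Lemma~\ref{sections}, $f^*X$ has duals. The counit at $f^*X$ is therefore an equivalence, and by the triangle identity $f^*$ inverts the unit $X\to Rf^*X$. The edge and all stars admit acyclic directions, so $f^*$ is conservative on Segal presheaves. Thus the unit is an equivalence. It follows that $f^*$ is fully faithful, with essential image the objects with duals.

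For dioperads, replace $\bG\to\bU$ by $\bG_0\to\bU_0$. Subdivisions and pieces of trees are trees, so the arguments of sections~\ref{sec subdivisions}--\ref{sec adjunction} apply without change.
\end{proof}

\section{Traces and freely added duals}\label{sec applications}

In this section we work either without enrichment or with $\calV$ presentably symmetric monoidal. In the second case, all Segal presheaves are assumed representable.

A map of Segal presheaves is \emph{fully faithful} if it induces equivalences on the fibers of $P(\st,y)\to P(\edge)^n$. It is \emph{essentially surjective} if it is so on the homotopy categories of the underlying Segal spaces. Both conditions can be checked after restricting to $\bG^\calV$. We use the completion theorem of Chu and Hackney \cite[\S6]{ch}: the inclusion of $\infty$-properads into Segal presheaves on $\bG^\calV$ has a left adjoint, which inverts exactly the fully faithful and essentially surjective maps. Completion for modular $\infty$-operads is left untreated in \cite{enriched}; it now follows.

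\begin{corollary}\label{completion}
The inclusion of modular $\infty$-operads into Segal presheaves on $\bU^\calV$ has a left adjoint, which inverts exactly the fully faithful and essentially surjective maps.
\end{corollary}
\begin{proof}
Let $X$ be Segal and let $f^*X\to Q$ be the completion. By Lemma~\ref{sections} all colors of $f^*X$ are dualizable, so $Q$ has duals and $f^*RQ\simeq Q$. If $Y$ is a modular $\infty$-operad, then $Y\simeq Rf^*Y$, and so
\[
\Map(RQ,Y)\simeq\Map(Q,f^*Y)\simeq\Map(f^*X,f^*Y)\simeq\Map(X,Y).
\]
Thus $X\mapsto RQ$ is the left adjoint. It commutes with $f^*$, which is conservative, so it inverts the stated maps.
\end{proof}

The second part of the next result is a properadic, homotopy-coherent form of the construction $\Int$ of Joyal, Street, and Verity \cite{jsv}.

\begin{corollary}\label{wheels}\leavevmode
\begin{enumerate}
\item The forgetful functor from wheeled $\infty$-properads with duals to $\infty$-properads with duals is an equivalence.
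\item Every Segal presheaf $W$ on $\bO^\calV$ has an initial map $W\to\Int W$ to a wheeled $\infty$-properad with duals. This map is fully faithful, and each color of $\Int W$ is isomorphic or dual to a color of $W$.
\end{enumerate}
\end{corollary}
\begin{proof}
The functor $g\colon\bO\to\bU$ is a discrete fibration. Hence left Kan extension is given by $g_!W(\Gamma,y)=\coprod W(\Gamma,y)$, where the sum is over the directions on $\Gamma$. As for set-valued presheaves \cite[Theorem 2]{hackney}, $g_!W$ is Segal, because a direction on $\Gamma$ is a compatible family of directions on its stars and edges. The colors of $g_!W$ are the pairs $(c,\pm)$, its underlying Segal space is $Z(W)$, and $(c,-)$ is dual to $(c,+)$. The colors on the legs of a star determine its direction. So $g_!W$ is representable when $W$ is, and the unit $W\to g^*g_!W$ is fully faithful.

Let $X$ be the completion of $g_!W$ and put $\Int W=g^*X$. Then $W\to\Int W$ is fully faithful, and the colors are as claimed. The functor $W\mapsto X$ is left adjoint to $g^*$ on modular $\infty$-operads.

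Suppose now that $W$ is complete and has duals. Each $(c,-)$ is then isomorphic to some $(c',+)$. So $W\to\Int W$ is a fully faithful and essentially surjective map of complete objects, hence an equivalence. Since $g^*$ is conservative, it is an equivalence from modular $\infty$-operads to wheeled $\infty$-properads with duals. This gives the universal property in (2), and (1) follows from the Main Theorem by two out of three.
\end{proof}

\subsection{The left adjoint}
From now on we work without enrichment. Let $\bO'\subset\bO$ be the wide subcategory of maps $\varphi$ for which each $\varphi_1(v)$, as a graph in its own right, is acyclic. This is a subcategory because substituting acyclic graphs into an acyclic graph gives an acyclic graph. It contains the inert maps, so the Segal condition makes sense on it. We have inclusions
\[
\bG\xrightarrow{\ i\ }\bO'\xrightarrow{\ k\ }\bO.
\]
For a Segal presheaf $P$ on $\bG$ and any directed graph $H$, write $P[H]$ for the right side of \eqref{segal} at $H$. For a directed graph $\Gamma$, let $\bA(\Gamma)$ be the category whose objects are the active maps $\Gamma\to H$ in $\bO$ and whose morphisms are the maps of $\bO'$ under $\Gamma$. The indexing category in Theorem~B is $\bA(\st)^\op$, for the directed star $\st$ with the given inputs and outputs.

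The next two lemmas follow the method of Chu and Haugseng \cite{patterns} for Kan extensions of Segal objects. The second needs an extra step, at directed cycles.

\begin{lemma}\label{extend}
Restriction along $i$ is an equivalence on Segal presheaves. Its inverse is right Kan extension $i_*$, and $i_*P(H)\simeq P[H]$.
\end{lemma}
\begin{proof}
The value $i_*P(H)$ is the limit of $P(G)$ over maps $G\to H$ in $\bO'$ from acyclic graphs. The image of such a map is acyclic. So the active--inert factorization exhibits the inert maps $G\to H$ as a reflective, hence cofinal, subcategory. On this subcategory the Segal condition says that $P$ is right Kan extended from the stars and edges of $H$. Thus $i_*P(H)\simeq P[H]$. It follows that $i_*P$ is Segal and that $i^*i_*P\simeq P$. Finally, $i^*$ is conservative on Segal presheaves.
\end{proof}

\begin{lemma}\label{envelope}
If $P$ is a Segal presheaf on $\bG$, then the left Kan extension $k_!i_*P$ is Segal, and
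\[
k_!i_*P(\Gamma)\simeq\colim_{H\in\bA(\Gamma)^\op}P[H].
\]
\end{lemma}
\begin{proof}
The active--inert factorization exhibits $\bA(\Gamma)$ as a coreflective subcategory of the comma category $\Gamma/k$, which gives the formula. In particular, the value at $\edge$ is $P(\edge)$.

An active map out of $\Gamma$ amounts to a graph $H_v$ substituted into each vertex $v$. This gives a fully faithful functor
\begin{equation}\label{product}
\bA(\Gamma)\longrightarrow\prod_{v\in V(\Gamma)}\bA(\st_v).
\end{equation}
By \eqref{G3} it is an equivalence unless $\Gamma$ is a directed cycle. In that case it misses only the tuple $\tau$ in which every $H_v$ is an edge. The objects of $\bA(\Gamma)$ mapping to $\tau$ are those with every $H_v$ linear, and each maps to $\tau$ uniquely. The comma category $\bA(\Gamma)/\tau$ thus has the initial object $(\st_v)_v$. So in all cases the opposite of \eqref{product} is cofinal.

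By \eqref{gluing}, the presheaf $H\mapsto P[H]$ is the restriction along \eqref{product} of
\[
(H_v)_v\longmapsto\prod_vP[H_v]\ \times_{\prod_{d\in D(\Gamma)}P(\edge)}\prod_{e\in E(\Gamma)}P(\edge).
\]
Colimits of spaces commute with base change and with finite products in each variable. The colimit of this presheaf is therefore the right side of \eqref{segal} for $k_!i_*P$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemmas~\ref{extend} and~\ref{envelope}, $P\mapsto k_!i_*P$ is left adjoint to restriction of Segal presheaves from $\bO$ to $\bG$. Let $P^\rig$ be the underlying $\infty$-properad of $\Int(k_!i_*P)$. The two parts of Corollary~\ref{wheels} give the universal property and the description of the colors. Since $k_!i_*P\to\Int(k_!i_*P)$ is fully faithful, $P^\rig(\uc;\ud)$ is the fiber of $k_!i_*P(\st)$ over $(\uc;\ud)$. Now apply Lemma~\ref{envelope}, and commute the fiber with the colimit.
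\end{proof}

\begin{example}
Let $P$ be an $\infty$-category, regarded as an $\infty$-properad. Then $P[H]$ is empty unless $H$ is a directed line or a directed cycle. The lines contribute the mapping spaces of $P$. The cycles form Connes' cyclic category $\Lambda$, so $P^\rig(\varnothing;\varnothing)$ is the colimit of the cyclic nerve of $P$. For $P=*$ we find a contractible space of intervals in each possible arity, and the space $B\Lambda\simeq BS^1$ of circles \cite{connes}. These are the homotopy types of the spaces of connected oriented one-dimensional bordisms, as the cobordism hypothesis requires.
\end{example}

\subsection{Algebras and field theories}
Barkan and Steinebrunner \cite{bs} construct a functor $\Env$ from $\infty$-properads to small symmetric monoidal $\infty$-categories, with a right adjoint $\calU$. The objects of $\Env P$ are tensor products of colors of $P$. The colors of $\calU\calC$ are the objects of $\calC$, and its operations are the morphisms between tensor products, composed as in $\calC$. In particular, its dualizable colors are the dualizable objects.

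\begin{corollary}
Let $\calC$ be a small symmetric monoidal $\infty$-category.
\begin{enumerate}
\item The dualizable objects of $\calC$ are the colors of a modular $\infty$-operad $R\,\calU\calC$, and for every modular $\infty$-operad $M$ we have
\[
\Map(M,R\,\calU\calC)\simeq\Map^\otimes(\Env f^*M,\calC).
\]
\item For every $\infty$-properad $P$, the map $\Env P\to\Env P^\rig$ is initial among maps to symmetric monoidal $\infty$-categories with duals.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (1) is the composite of the adjunctions $f^*\dashv R$ and $\Env\dashv\calU$. For (2), the objects of $\Env P^\rig$ are tensor products of dualizable objects. If $\calC$ has duals, then so does $\calU\calC$, and $\Map(P^\rig,\calU\calC)\simeq\Map(P,\calU\calC)$.
\end{proof}

The bordism categories are envelopes of $\infty$-properads \cite{bs}, and bent cylinders provide duals for their colors. Each therefore comes from a unique modular $\infty$-operad, whose algebras in $\calC$ are the $\calC$-valued topological field theories.

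\begin{remark}
The Main Theorem also bears on the strict objects of \cite{hry}. By the rectification theorem for dioperads \cite[\S7]{ch}, simplicial dioperads with the weak equivalences of \cite{hry} present $\infty$-dioperads. Those whose dioperad of path components has duals therefore present cyclic $\infty$-operads, although they carry no strict cyclic symmetry.
\end{remark}

\begin{remark}
Completeness cannot be omitted from the Main Theorem. Consider the ordinary properad of graded vector spaces whose colors are one line in degree $1$ and two lines in degree $-1$. It has duals, but no involution of its set of colors sends each color to a dual. Our method also does not apply as it stands to props. Lemma~\ref{chains} fails for disconnected graphs, since an edge may then have many chains over it, with no preferred order.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bs}
Shaul Barkan and Jan Steinebrunner.
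\newblock The equifibered approach to $\infty$-properads.
\newblock arXiv:2211.02576.

\bibitem{bsz}
Shaul Barkan, Jan Steinebrunner, and Adela YiYu Zhang.
\newblock Open 2D TFTs admit initial open-closed extensions.
\newblock arXiv:2509.02553.

\bibitem{ch}
Hongyi Chu and Philip Hackney.
\newblock On rectification and enrichment of infinity properads.
\newblock {\em J. Lond. Math. Soc.}, 105, 2022. arXiv:2007.00634.

\bibitem{patterns}
Hongyi Chu and Rune Haugseng.
\newblock Homotopy-coherent algebra via Segal conditions.
\newblock {\em Adv. Math.}, 385, 2021. arXiv:1907.03977.

\bibitem{enriched}
Hongyi Chu and Rune Haugseng.
\newblock Enriched homotopy-coherent structures.
\newblock arXiv:2308.11502.

\bibitem{connes}
Alain Connes.
\newblock Cohomologie cyclique et foncteurs $\mathrm{Ext}^n$.
\newblock {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 296:953--958, 1983.

\bibitem{gk}
Ezra Getzler and Mikhail Kapranov.
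\newblock Modular operads.
\newblock {\em Compositio Math.}, 110:65--126, 1998.

\bibitem{hackney}
Philip Hackney.
\newblock Categories of graphs for operadic structures.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 176, 2024. arXiv:2109.06231.

\bibitem{hrybook}
Philip Hackney, Marcy Robertson, and Donald Yau.
\newblock {\em Infinity Properads and Infinity Wheeled Properads}.
\newblock Lecture Notes in Mathematics, Vol. 2147. Springer, 2015.

\bibitem{hry}
Philip Hackney, Marcy Robertson, and Donald Yau.
\newblock A simplicial model for infinity properads.
\newblock {\em Higher Structures}, 1(1):1--21, 2017.

\bibitem{hrymod}
Philip Hackney, Marcy Robertson, and Donald Yau.
\newblock A graphical category for higher modular operads.
\newblock {\em Adv. Math.}, 365, 2020. arXiv:1906.01143.

\bibitem{harpaz}
Yonatan Harpaz.
\newblock The cobordism hypothesis in dimension 1.
\newblock arXiv:1210.0229.

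\bibitem{jk}
Andr\'e Joyal and Joachim Kock.
\newblock Feynman graphs, and nerve theorem for compact symmetric multicategories.
\newblock arXiv:0908.2675.

\bibitem{jsv}
Andr\'e Joyal, Ross Street, and Dominic Verity.
\newblock Traced monoidal categories.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 119:447--468, 1996.

\bibitem{kl}
G.~M. Kelly and M.~L. Laplaza.
\newblock Coherence for compact closed categories.
\newblock {\em J. Pure Appl. Algebra}, 19:193--213, 1980.

\bibitem{htt}
Jacob Lurie.
\newblock {\em Higher Topos Theory}.
\newblock Annals of Mathematics Studies, Vol. 170. Princeton University Press, 2009.

\bibitem{lurie}
Jacob Lurie.
\newblock On the classification of topological field theories.
\newblock In {\em Current Developments in Mathematics, 2008}, pages 129--280. International Press, 2009.

\bibitem{mms}
Martin Markl, Sergei Merkulov, and Sergey Shadrin.
\newblock Wheeled PROPs, graph complexes and the master equation.
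\newblock {\em J. Pure Appl. Algebra}, 213:496--535, 2009.

\bibitem{rezk}
Charles Rezk.
\newblock A model for the homotopy theory of homotopy theory.
\newblock {\em Trans. Amer. Math. Soc.}, 353:973--1007, 2001.

\bibitem{rv}
Emily Riehl and Dominic Verity.
\newblock Homotopy coherent adjunctions and the formal theory of monads.
\newblock {\em Adv. Math.}, 286:802--888, 2016.

\bibitem{shulman}
Michael Shulman.
\newblock The 2-Chu-Dialectica construction and the polycategory of multivariable adjunctions.
\newblock {\em Theory Appl. Categ.}, 35:89--136, 2020.

\bibitem{tv}
Bertrand To\"en and Gabriele Vezzosi.
\newblock Caract\`eres de Chern, traces \'equivariantes et g\'eom\'etrie alg\'ebrique d\'eriv\'ee.
\newblock {\em Selecta Math.}, 21:449--554, 2015.

\bibitem{vallette}
Bruno Vallette.
\newblock A Koszul duality for PROPs.
\newblock {\em Trans. Amer. Math. Soc.}, 359(10):4865--4943, 2007.

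\end{thebibliography}

\end{document}
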